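\documentclass[prl, twocolumn, floatfix]{revtex4}
\setcitestyle{super}

\usepackage{hyperref}
\usepackage{amsmath}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vs}{\varsigma}

\begin{document}

\title{Hamiltonian and Helical Phases of Light-mediated Spin Structuring in Cold Atoms of Large Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cold atoms of large spin, driven by a detuned retro-reflected laser beam, form a thermal XY magnet with dipolar and quadrupolar exchange, in which optical pumping is the heat bath. We solve this model above threshold, with diffraction inside the cloud included. In a strong magnetic field, standing patterns are unstable. For three feedback geometries and every optical density above threshold, the free energy is minimized only by spin helices that slide with the Larmor precession. In particular we predict a sliding helix of quadrupoles without dipolar order.
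\end{abstract}

\maketitle

\section{Introduction}

Transverse structures appear spontaneously when a nonlinear medium is combined with diffraction, as found with counterpropagating beams~\cite{grynberg88,firth90b} and with a single feedback mirror~\cite{firth90,grynberg94}. In cold atoms they can involve the density~\cite{labeyrie14} or the ground-state spin~\cite{kresic18,kresic19,ackemann21}, in which case they are a form of magnetism with interactions carried by light. Labeyrie \textit{et al.}~\cite{labeyrie18} mapped the magnetic phase diagram of such a system on the $F=2\to F'=3$ transition of $^{87}$Rb. They found an anti-ferromagnetic (AFM) phase around zero field, and a ``coherence'' phase with modulated quadrupoles for a strong field along the pump polarization. The latter was subsequently shown to be a wave of dipoles and quadrupoles that slides spontaneously~\cite{labeyrie24}.

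However, the theory of this ordered state rests on simulations of a thin medium of spin-1 atoms, and the origin of the sliding was left as a conjecture~\cite{labeyrie24}. Thick-medium theories give linear thresholds for scalar nonlinearities~\cite{firth17,labeyrie25}, but not the pattern that is selected. Refs.~\cite{labeyrie18,labeyrie24} both point out that no condensed-matter Hamiltonian has been connected to the quadrupole dynamics. A phase with quadrupolar order alone was conjectured in Ref.~\cite{labeyrie18} but, to our knowledge, has not been established.

In this paper, we derive such a Hamiltonian in the limit of large spin $F$, together with a temperature and a free energy. We obtain the ordered states in closed form at any distance from threshold, show why they slide, and identify a purely quadrupolar phase. The reduction to the magnet is a leading-order expansion in $F^{-1/2}$, and the results that follow are exact for the limiting model. Rubidium is not in the asymptotic regime, so that our comparisons with existing data are qualitative.

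The present work builds on the classical limit of optical pumping at large angular momentum~\cite{ducloy75} and on the theory of Hamiltonian interactions carried by light~\cite{karg19}. Photon-mediated spin exchange has been realized in cavities~\cite{davis19}. Mappings to rotor models are known for the \textit{motion} of atoms, both in cavities~\cite{schuetz15} and with a feedback mirror~\cite{robb23}. Here the rotor is the spin itself, and the same laser provides its inertia, its interactions and its bath.

We consider a closed transition $F\to F'=F+\vs$, with $\vs=\pm1$, at low saturation. The pump, of wavenumber $k=2\pi/\lambda$, propagates along $z$ and is polarized along $x$. It is returned by a perfect mirror at $z=d$. The detuning $\Delta=2\delta/\Gamma$ is red for $\vs=1$ and blue for $\vs=-1$. We denote by $W$ the scattering rate due to both passes and by $OD$ the resonant optical density, each for a transition of unit strength. The linear phase shift is $\phi=OD/(2|\Delta|)$. The cloud is transversely uniform, with an arbitrary normalized profile $\nu(z)$. As in Ref.~\cite{labeyrie24}, wavelength-scale gratings are taken to be washed out and atomic motion is otherwise ignored. The limit we study is
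\begin{equation}
F\to\infty,\qquad F\phi \ \text{ and }\ |\Delta|/\sqrt F \ \text{ fixed}.
\label{limit}
\end{equation}

Let $m$ be the spin projection on an axis $\mathbf c$, and $\theta$ the azimuth around it. In a strong magnetic field, with Larmor frequency $\Omega\gg|\Delta|W$ ($\hbar=1$), $\mathbf c$ is the direction of the field. In a weak field it is the pump polarization. Optical pumping drives the spins to the equator if
\begin{equation}
\vs P>0,\qquad P=(3c_x^2-1)/2,
\label{cone}
\end{equation}
and to the poles if $\vs P<0$. We assume Eq.~\ref{cone}. Pumping then damps $m$ at the rate $\gamma=\vs PW/(2F)$ and leaves it with a variance $\sigma^2=F(3-c_x^2)/(8\vs P)$. The tensor light shift supplies an energy $Dm^2$, with $D=\vs P|\Delta|W/(4F^2)$. The spin is thus a planar rotor in a bath of temperature
\begin{equation}
T=2D\sigma^2=\frac{|\Delta|W(3-c_x^2)}{16F}.
\label{temp}
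\end{equation}
We set $p=m/\sigma$, $\omega_0=T/\sigma$, $\tau=\omega_0t$ and $g=\gamma/\omega_0$. The spin distribution $f(\theta,p)$ at each point of the cloud obeys the Kramers equation (see Supplementary material)
\begin{equation}
\partial_\tau f+(p+\tilde\Omega)\partial_\theta f-\partial_\theta V\,\partial_pf=g\,\partial_p(pf+\partial_pf).
\label{kramers}
\end{equation}
Here $\tilde\Omega=\Omega_x/\omega_0$ in a weak field. In a strong field we use the frame rotating at $\Omega$, where $\tilde\Omega=0$.

The potential $V$ is the light shift, in units of $T$, caused by the sidebands that the other atoms radiate. For a transverse wavenumber $q$ and $\kappa=q^2/2k$, sidebands polarized along $i=x,y$ couple the slices of the cloud through
\begin{align}
(K_ia)(z)=\int\big[&\sin\kappa|z-z'|+t_i\sin\kappa(2d-z-z')\big]\nonumber\\
&\times a(z')\,\nu(z')\,dz'.
\label{kernel}
\end{align}
The first term describes diffraction inside the cloud and the second one the mirror. We have $t_x=1$, while $t_y=0$ if the loop contains a polarizer and $t_y=1$ otherwise. In a strong field, with $M_\ell=\langle e^{i\ell\theta}\rangle$, we find
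\begin{align}
V&=-\mathrm{Re}\big(e^{-i\theta}\K_1M_1+e^{-2i\theta}\K_2M_2\big),\label{strong}\\
\K_1&=F\phi\,\frac{1-c_z^2}{3-c_x^2}\,K_y,\label{k1}\\
\K_2&=\frac{F\phi}{4}\,\frac{1-c_x^2}{3-c_x^2}\big[(1-c_x^2)K_x+(1-c_y^2)K_y\big].\label{k2}
\end{align}
The kernels are real and symmetric. Eq.~\ref{strong} is therefore the mean field of the Hamiltonian
\begin{equation}
H=\sum_aDm_a^2-\sum_{a<b}\ \sum_{\ell=1,2}J^{(\ell)}_{ab}\cos\ell(\theta_a-\theta_b),
\label{ham}
\end{equation}
where $J^{(\ell)}_{ab}$ is the real-space kernel of $T\K_\ell$ per atom. This is the generalized XY model~\cite{korshunov85} of an easy-plane magnet, with long-range dipolar ($\ell=1$) and quadrupolar ($\ell=2$) exchange. The direction of the field sets their ratio. The intensity drops out of $H/T$ and only fixes the scales of time and magnetic field.

In a weak field ($\vs=1$, $\mathbf c=\hat{\mathbf x}$), we measure $\theta$ from the $z$ axis and obtain
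\begin{equation}
V=\beta_y\sin\theta-\beta_z\cos\theta-2\cos\theta\;\K_1\langle\cos\theta\rangle ,
\label{weak}
\end{equation}
with $\beta_{y,z}=-F\Omega_{y,z}/T$. Whenever $\tilde\Omega=0$, a free energy $\F$ decreases along the evolution, and the stationary states are Gibbs states $f\propto e^{-p^2/2-V}$. The phases of this driven system can then be found by equilibrium methods.

The feedback geometry enters through the largest eigenvalue $\eta$ of $K_i$ over all $q$. In the following three geometries, $\eta$ is reached only by $z$-independent modes with a single wavenumber $q_c=2\pi/\Lambda_c$.
\begin{itemize}
\item[(a)] A thin cloud at $z=0$, where the first term of Eq.~\ref{kernel} is neglected, with $d>0$ and an aperture passing only the first Talbot mode: $\eta=1$, $\Lambda_c=\sqrt{4\lambda d}$.
\item[(b)] A uniform slab of thickness $L$ with the mirror at its exit face: $\eta=4/\pi$, $\Lambda_c=\sqrt{2\lambda L}$.
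\item[(c)] The same slab with a polarizer in the loop, for $K_y$ and any $d$: $\eta=2/\pi$, $\Lambda_c=\sqrt{\lambda L}$.
\end{itemize}
The eigenvalue problem is that of a Kerr medium~\cite{firth90b,firth17}, and these lengths are familiar~\cite{ackemann21,labeyrie25}. The exact bound and the flat profile of the optimal mode are what allow us to solve the nonlinear problem.

We concentrate first on strong fields for which only one harmonic $\ell$ is coupled, and call $J$ the largest eigenvalue of $\K_\ell$. For $J\le2$ the uniform state is the unique minimum of $\F$. For every $J>2$, in geometries (a)--(c), the global minima are exactly the helices
\begin{equation}
f\propto\exp\Big\{-\frac{p^2}{2}+h\cos\big[\ell(\theta-\Omega t)-\mathbf q\cdot\mathbf r-\psi\big]\Big\},
\label{helix}
\end{equation}
written here in the laboratory frame. The phase $\psi$ is arbitrary, $|\mathbf q|=q_c$, and $h>0$ solves
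\begin{equation}
h=JA(h),\qquad A=I_1/I_0,
\label{selfc}
\end{equation}
with $I_n$ the modified Bessel functions. The multipoles follow at once:
\begin{equation}
\langle e^{in\ell\theta}\rangle=\frac{I_n(h)}{I_0(h)}\,e^{in(\ell\Omega t+\mathbf q\cdot\mathbf r+\psi)}.
\label{multipoles}
\end{equation}
Each represents a wave of Zeeman coherence with $\Delta m=n\ell$. All of them slide together at the speed $\ell\Omega/q_c$, whatever the optical density.

Two further results hold for any density profile and mirror distance. First, a helix with a $z$-dependent amplitude exists for all $J>2$. It is the global minimum close to threshold, provided the critical eigenvalue is simple and isolated. Second, \textit{every continuous standing pattern is unstable}, at any distance from threshold. By standing we mean that $M_\ell$ is real up to a constant phase, so that the pattern oscillates with fixed nodes. This covers standing stripes, squares and hexagons. States containing defects may still be metastable.

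The sliding now has a simple explanation. Diffraction favors one wavenumber, while entropy favors a uniform length of the ordered moment. A helix satisfies both requirements, as in frustrated magnets~\cite{luttinger46}, and a uniformly precessing helix is a traveling wave.

For $\vs=1$ and a field along $x$, we have $\K_2=0$ and $J=F\phi\eta/2$. We identify this dipolar helix, accompanied by higher multipoles, with the coherence phase. The intensity in the polarization orthogonal to the pump oscillates at $2\Omega$, and the measured frequency is within a few percent of this value~\cite{labeyrie24}. The imbalance between the circular components averages to zero over a Larmor period, consistent with its absence from the images of Ref.~\cite{labeyrie18}. By Eq.~\ref{cone}, the mechanism requires a field within $54.7^\circ$ of the pump polarization. It thus operates for $B_x$ and not for $B_y$, as observed.

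A new phase arises for $\vs=-1$ and a field along the beam. Eq.~\ref{cone} is then satisfied, $\K_1$ vanishes at any thickness, and $\K_2=F\phi(K_x+K_y)/12$. Without a polarizer, the ordered state is Eq.~\ref{helix} with $\ell=2$ and $J=F\phi\eta/6$. All components of the dipole moment vanish to the order considered. The quadrupole $\langle(F_x+iF_y)^2\rangle$ has the modulus $F^2A(h)$, and its axes spiral across the cloud. This spin-nematic helix slides at $2\Omega/q_c$. In geometry (b) it appears for
\begin{equation}
OD>6\pi|\Delta|/F .
\end{equation}
Eqs.~\ref{k1} and \ref{k2} give a second route, on the usual $F\to F+1$ transition. A polarizer in geometry (a) removes $K_y$, and a tilted field with $1/3<c_x^2<1$ leaves a purely quadrupolar exchange.

We now turn to weak fields, where again $J=F\phi\eta/2$. In the $B_y$--$B_z$ plane the uniform state becomes unstable when
\begin{equation}
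2J\Big[\frac{A(\beta)}{\beta}\,\frac{\beta_y^2}{\beta^2}+A'(\beta)\,\frac{\beta_z^2}{\beta^2}\Big]>1,
\label{boundary}
\end{equation}
with $\beta^2=\beta_y^2+\beta_z^2$. At zero field this gives $J>1$ for the AFM phase, half the threshold of the coherence phase. Along the $B_y$ axis the boundary is also global, since no stationary pattern of any amplitude exists beyond it. Along the $B_x$ axis, the threshold at large $\tilde\Omega$ is
\begin{equation}
J_c=2+\frac{1}{2\tilde\Omega^2}+O(\tilde\Omega^{-3}).
\label{gap}
\end{equation}
It approaches its limit from above. For $J$ slightly larger than 2, the uniform state is thus stable in a gap between the AFM and coherence phases. For $1<J<2$, the AFM phase survives alone. This is the sequence reported when the optical density was lowered~\cite{labeyrie18}.

Geometry (c) addresses the two instabilities conjectured in Ref.~\cite{labeyrie18} for a loop containing a polarizer. The model confirms the dipolar one, which needs no feedback of the sidebands and has a period independent of $d$. It contains no alignment instability at zero field, because the pump polarization does not couple to $\theta$ at this order.

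It is instructive to extrapolate these formulas to $F=2$ and $|\Delta|=16$. For a pump of 12~mW/cm$^2$, $\omega_0$ corresponds to about 0.3~G, and the AFM phase was seen to end at $B_x=0.37$~G. With $\eta=1$, the coherence threshold is an optical density of 64, or 30 if referred to unpolarized atoms. The measured one lies between 40 and 80. Several observations lie beyond our limit: the intensity threshold, the disordered phase at high $B_z$, and the modulation of the quadrupole $F_xF_y+F_yF_x$, which vanishes at leading order. We also do not explain the square symmetry of the AFM phase.

In conclusion, we showed that optically pumped atoms of large spin with mirror feedback realize a thermal XY magnet with dipolar and quadrupolar exchange. Its free energy selects helices, which accounts for the spontaneous sliding of the coherence phase and leads to a phase with quadrupolar order alone. Atoms such as dysprosium ($F=8$) are natural candidates for a test. Future directions include corrections at finite $F$, the defects of the helix, and oblique fields for which the two exchanges compete.

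\section{Supplementary material}

\subsection{Theoretical model}

Let $d_\mu$ be the raising part of the dipole operator, with matrix elements $C_\mu(m)=\langle Fm;1\mu|F',m+\mu\rangle$, and let $\alpha_{ij}=d_i^\dagger d_j$ in Cartesian components. The forward and reflected amplitudes $\mathbf e^\pm$ are normalized to the input $\hat{\mathbf x}$. We start from the standard low-saturation equations~\cite{deutsch10}
\begin{align}
\dot\rho={}&-i\Big[\boldsymbol\Omega\cdot\mathbf F+\frac{\Delta W}{4}\sum_\pm\mathbf e^{\pm\dagger}\alpha\,\mathbf e^\pm,\rho\Big]\nonumber\\
&+\frac W2\sum_{\pm,\mu}\mathcal D\big[d_\mu^\dagger\,\mathbf d\cdot\mathbf e^\pm\big]\rho,\label{master}\\
\Big(\pm\partial_z&-\frac{i\nabla_\perp^2}{2k}\Big)\mathbf e^\pm=-\frac{OD}{2}\frac{1+i\Delta}{1+\Delta^2}\,\nu\,\langle\alpha\rangle\,\mathbf e^\pm .\label{field}
\end{align}
Here $\mathcal D[X]\rho=X\rho X^\dagger-\{X^\dagger X,\rho\}/2$ and $W=\Gamma(I/I_{\rm sat})/(1+\Delta^2)$, with $I$ the pump intensity. Retardation and the Zeeman shift of the optical resonance are neglected. With $F_>=\max(F,F')$,
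\begin{equation}
\alpha_{ij}=\frac{F_>^2\delta_{ij}-\frac12\{F_i,F_j\}-\frac i2(2\vs F_>+1)\epsilon_{ijl}F_l}{F_>(2F+1)} .
\label{alpha}
\end{equation}
We write $\alpha_{ix}=R_i+iQ_i$ with Hermitian $R_i$ and $Q_i$, and set $\mathbf n=\mathbf F/F$. Then $Q_x=0$ and, at large $F$,
\begin{equation}
R_x=\frac{1-n_x^2}{2},\quad R_y=-\frac{n_xn_y}{2},\quad Q_y=\frac{\vs n_z}{2}.
\label{RQ}
\end{equation}

\subsection{Large-spin limit}

We define $f$ by $\rho_{m+j/2,\,m-j/2}=\int f(\theta,m)e^{-ij\theta}d\theta$. It varies on the scale $\sigma\sim\sqrt F$ in $m$, so that commutators become Poisson brackets up to relative corrections $O(\sigma^{-2})$.

\textit{Pumping.} The unperturbed pump has the spherical weights $|e_0|^2=c_x^2$ and $|e_{\pm1}|^2=(1-c_x^2)/2$. In a weak field only $\mu=0$ is present. In a strong field the cross terms between different $\mu$ oscillate at multiples of $\Omega$ and are dropped. In both cases the dissipator consists of independent jumps $m\to m+\mu-\mu'$, with rates
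\[
W|e_\mu|^2\,C_\mu^2(m)\,C_{\mu'}^2(m+\mu-\mu').
\]
The jump amplitudes vary on the scale $F$. On the $j$th diagonal of $\rho$, the gain and loss terms are symmetric in $\pm j/2$, and so equal these rates up to $O(Wj^2/F^2)$. The dissipator thus acts on $f$ as a random walk in $m$.

With $n=m/F$, we have $C_0^2=(1-n^2)/2$ and $C_{\pm1}^2=(1\pm\vs n)^2/4$, up to $O(1/F)$. The mean of $\mu'$ is $\vs n$, which gives the drift
\[
W\sum_\mu|e_\mu|^2C_\mu^2\,(\mu-\vs n)=-\frac{\vs PW}{2}\,n(1-n^2).
\]
This yields Eq.~\ref{cone} and the friction $\gamma$. Near $n=0$ the mean square step per unit time is
\[
W\sum_\mu|e_\mu|^2C_\mu^2\Big(\mu^2+\frac12\Big)=\frac{W(3-c_x^2)}{8}.
\]
Equating it to $2\gamma\sigma^2$ gives $\sigma$. The dissipator becomes $\gamma\,\partial_m(mf+\sigma^2\partial_mf)$, the higher moments of the step being smaller by $1/F$.

\textit{Light shifts.} The unperturbed shift is $\Delta W\alpha_{xx}/2$. The average of $F_x^2$ around $\mathbf c$ is $Pm^2$ plus a constant, which gives $Dm^2$. It follows that $g=F/(|\Delta|\sigma)$ is finite in the limit of Eq.~\ref{limit}.

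The right-hand side of Eq.~\ref{field} reduces to $i\vs\phi\nu\langle\alpha\rangle\mathbf e^\pm$, with $\phi=O(1/F)$, so that single scattering suffices. A sideband acquires the phase $e^{-i\kappa l}$ along a path of length $l$. From $z'$ it reaches $z$ either directly, with $l=|z-z'|$, or by the mirror, with $l=2d-z-z'$. Hence
\[
\delta e_i^++\delta e_i^-=\vs\phi\,(K_i+i\tilde K_i)\langle\alpha_{ix}\rangle,
\]
where $\tilde K_i$ is Eq.~\ref{kernel} with cosines in place of sines. Inserting this in Eq.~\ref{master} and dividing by $T$, we obtain
\begin{align}
V=-\frac{8F\phi}{3-c_x^2}\sum_i\big[&R_iK_i\langle R_i\rangle+Q_iK_i\langle Q_i\rangle\nonumber\\
&+Q_i\tilde K_i\langle R_i\rangle-R_i\tilde K_i\langle Q_i\rangle\big].
\label{V}
\end{align}
Note that $K_i$ annihilates transversely uniform functions, since $\kappa=0$ for them.

In a weak field, $\Omega_x\sim\omega_0$, $\Omega_{y,z}\sim T/F$ and $n_x=O(F^{-1/2})$. Only $Q_y=(\cos\theta)/2$ survives in Eq.~\ref{V}. Adding the Zeeman energy, with $n_y=-\sin\theta$, gives Eq.~\ref{weak}.

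In a strong field, $n_i=(1-c_i^2)^{1/2}\cos(\theta-\theta_i)$ on the equator. Thus $Q_y$ is a first harmonic of amplitude $(1-c_z^2)^{1/2}/2$. Each $R_i$ is a constant plus a second harmonic of amplitude $[(1-c_x^2)(1-c_i^2)]^{1/2}/4$. The $\tilde K$ terms pair different harmonics and vanish on averaging over the precession. For a harmonic $X=X_0\cos(\ell\theta-\theta_0)$, the average of $XK\langle X\rangle$ is $\frac12X_0^2\,\mathrm{Re}(e^{-i\ell\theta}KM_\ell)$. Eqs.~\ref{strong}--\ref{k2} follow.

\textit{Neglected terms.} Absorption has the relative size $1/|\Delta|$. Multiple scattering and the light shift quadratic in the sidebands have the relative size $\phi$. The departure of the spin from the equator contributes $m/F$ to Eq.~\ref{V}. The sidebands also change the jump operators by $O(\phi)$. Since $2\mathcal D[X]\rho=[X\rho,X^\dagger]+[X,\rho X^\dagger]$, and each commutator costs a factor $1/\sigma$, this adds a rate $O(W\phi/\sigma)$, to be compared with $\gamma\sim W/F$. All these corrections are $O(F^{-1/2})$ or smaller, relative to the terms kept. We do not bound their accumulated effect at arbitrarily long times.

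\subsection{Spectrum of the slab}

Geometry (a) is immediate, as $K_i=\sin(q^2d/k)$. For (c), we take $L=1$ and $|z|\le1/2$. Let $a$ be an eigenfunction with eigenvalue $\zeta\ge2/\pi$ at some $\kappa>0$. We show that $\kappa=\pi$, $\zeta=2/\pi$ and $a$ is constant.

From $(\partial_z^2+\kappa^2)\sin\kappa|z|=2\kappa\delta(z)$ we get $a''=-\xi^2a$, with $\xi^2=\kappa^2-2\kappa/\zeta$. We may take $a$ even or odd. For $z\ge1/2$, $K_ya$ is then proportional to $\sin\kappa z$ or $\cos\kappa z$, respectively. Matching values and derivatives at $z=1/2$ gives
\begin{align*}
\kappa\cos\tfrac\xi2\cos\tfrac\kappa2+\xi\sin\tfrac\xi2\sin\tfrac\kappa2&=0\quad\text{(even)},\\
\tfrac\kappa\xi\sin\tfrac\xi2\sin\tfrac\kappa2+\cos\tfrac\xi2\cos\tfrac\kappa2&=0\quad\text{(odd)}.
\end{align*}

Suppose first that $\xi=i\xi'$ with $\xi'\ge0$. Then $\kappa\le2/\zeta\le\pi$, and the odd equation has no solution. The even one reads $\xi'\tanh(\xi'/2)=\kappa\cot(\kappa/2)$, whence
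\[
\xi'^2\ge2\kappa\tan\frac{\pi-\kappa}{2}\ge\kappa(\pi-\kappa).
\]
Therefore $\zeta=2\kappa/(\kappa^2+\xi'^2)\le2/\pi$. Equality requires $\kappa=\pi$ and $\xi'=0$, where the constant is indeed an eigenfunction.

Suppose next that $0<\xi<\kappa$. Put $(\kappa+\xi)/2=\pi/2+x$ and $(\kappa-\xi)/2=\pi/2-y$, so that $x>-y$, $y<\pi/2$ and
\[
\zeta-\frac2\pi=\frac1\pi\Big(\frac{y}{\pi/2-y}-\frac{x}{\pi/2+x}\Big).
\]
For this to be non-negative we need $y>0$. Both matching conditions imply
\[
\frac{\sin y}{\pi/2-y}=\frac{|\sin x|}{\pi/2+x}.
\]
Hence $|\sin x|>\sin y$ and $x>y$. But then $|\sin x|/x<(\sin y)/y$, and the last two equations give $\zeta<2/\pi$, a contradiction. This proves (c).

In geometry (b), the kernel is that of a mirrorless slab of thickness $2L$ restricted to even functions, with twice the weight. Its largest eigenvalue is therefore $4/\pi$, reached only at $2\kappa L=\pi$ by the constant.

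\subsection{Ordered states}

We use a periodic transverse box that admits the critical wavenumber. An overbar denotes the average over this box and over $\nu(z)dz$, and $(M,M')=\overline{\mathrm{Re}\,M^*M'}$. Let $V_Z$ be the Zeeman part of $V$ and $V_I$ the interaction part. The free energy is
\[
\F=\overline{\int f\Big(\frac{p^2}{2}+\ln f+V_Z+\frac{V_I}{2}\Big)d\theta\,dp}.
\]
By symmetry of the kernels, $\delta\F/\delta f=p^2/2+V+\ln f+1$. For $\tilde\Omega=0$, integrating Eq.~\ref{kramers} by parts gives, as in the Brownian mean-field model~\cite{chavanis14},
\[
\frac{d\F}{d\tau}=-g\,\overline{\int\frac{(pf+\partial_pf)^2}{f}\,d\theta\,dp}\le0.
\]
A stationary $f$ is thus Maxwellian in $p$, and Eq.~\ref{kramers} then forces $f\propto e^{-p^2/2-V}$.

Consider a strong field with a single coupled harmonic, and drop the index $\ell$. At fixed $M$, $\F$ is minimized only by $f\propto\exp[-p^2/2+h\cos(\ell\theta-\arg M)]$, with $A(h)=|M|$. Up to a constant, this leaves
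\[
\F[M]=\overline{S(|M|^2)}-\tfrac12(M,\K M),
\]
where $S=hA(h)-\ln I_0(h)$. We define $U=2S'(|M|^2)=h/A(h)$. The product formula for $I_0$ gives~\cite{watson44} $A(h)/h=\sum_n2/(h^2+j_n^2)$, where $j_n$ are the positive zeros of the Bessel function of order zero. So $U$ increases strictly from 2 to infinity, and $S$ is strictly convex in $|M|^2$.

Stationary states obey $UM=\K M$. For such a state and any other $M'$, direct substitution gives
\begin{align}
\F[M']-\F[M]={}&\overline{S(|M'|^2)-S(|M|^2)}\nonumber\\
&-\tfrac12\,\overline{U\,(|M'|^2-|M|^2)}\nonumber\\
&+\tfrac12\big(M',(U-\K)M'\big).
\label{identity}
\end{align}
By convexity the first two lines have a non-negative sum, which vanishes only if $|M'|=|M|$. We thus have the following criterion, in the spirit of Luttinger and Tisza~\cite{luttinger46}. \textit{If $U-\K\ge0$, then $M$ is a global minimum, and the global minima are the fields of modulus $|M|$ in the null space of $U-\K$.}

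\textit{Helices.} For $J\le2$ the criterion applies to $M=0$. For $J>2$, Eq.~\ref{selfc} has a unique positive root. In geometries (a)--(c), $M=A(h)e^{i\mathbf q\cdot\mathbf r}$ is stationary with $U=J$, so the criterion applies again. Any minimizer is then independent of $z$, has a constant modulus, and solves $\nabla_\perp^2M'=-q_c^2M'$. Its phase $\varphi$ satisfies $\nabla_\perp^2\varphi=0$ and $|\nabla_\perp\varphi|=q_c$. The holomorphic function $\partial_x\varphi-i\partial_y\varphi$ has a constant modulus and is therefore constant. The minimizer is a single plane wave, which proves Eq.~\ref{helix}.

\textit{Other geometries.} We fix $\mathbf q$ such that $\K$ has an eigenvalue above 2, and minimize $\F$ over $M=a(z)e^{i\mathbf q\cdot\mathbf r}$ with $a$ real. At fixed $q$ the kernel is compact and $S(a^2)$ is convex in $a$, so a minimizer exists. It is nonzero, because $S(a^2)=a^2+O(a^4)$. It satisfies $a=A(\K a)$ and is thus an exact stationary state.

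Assume now that the eigenvalue $J$ is simple at $q_c$ and separated from the rest of the spectrum in the box, and take $|\mathbf q|=q_c$. From $\F\le0$ we have $\overline{S(a^2)-a^2}\le J/2-1$. Hence $\overline{a^2}\to0$ as $J\to2$, and $a=A(\K a)\to0$ uniformly. Close to threshold, $U-\K$ then has a single small eigenvalue for each critical wavevector, the others being positive. That eigenvalue is zero, with eigenfunction $a$. The criterion applies, and the minimizers are plane waves as before.

\textit{Standing patterns.} Let $M\ne0$ be real, continuous and stationary. Suppose that $U-\K\ge0$. Then $M$ and all its transverse translates are global minima, so they have the same modulus. Being real and continuous, $M$ is independent of $\mathbf r$. This gives $UM=\K M=0$, a contradiction. Hence $(Y,(U-\K)Y)<0$ for some bounded real $Y$. By Eq.~\ref{identity}, $M+i\epsilon Y$ has a lower free energy for small $\epsilon$. A similar argument is used in low-rank optimization~\cite{burer03}.

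To obtain a growth rate, we perturb $V$ by a term in $e^{s\tau}\sin\ell\theta$. By the symmetry $(\theta,p)\to(-\theta,-p)$, this leaves $\langle\cos\ell\theta\rangle$ unchanged. Let $G$ be the local equilibrium autocorrelation of $\sin\ell\theta$, and $\hat G$ its Laplace transform. The fluctuation-dissipation theorem gives the response $\chi_\perp(s)=G(0)-s\hat G(s)$. It is non-negative for $s>0$, since $|G|\le G(0)$. It vanishes as $s\to\infty$ and tends to $G(0)=A(h)/h=1/U$ as $s\to0$. The top of the spectrum of $\chi_\perp^{1/2}\K\chi_\perp^{1/2}$ is thus above 1 for small $s$ and below 1 for large $s$. By continuity it equals 1 at some $s>0$, which is the condition for a perturbation growing at the rate $s$.

\subsection{Weak-field boundaries}

For $\tilde\Omega=0$, the uniform state is $f\propto\exp(-p^2/2+\boldsymbol\beta\cdot\mathbf n)$. Its variance of $\cos\theta$ is $\chi_{zz}=\partial_{\beta_z}^2\ln I_0(\beta)$, the bracket in Eq.~\ref{boundary}. The second variation of $\F$ with respect to $\langle\cos\theta\rangle$ is $\chi_{zz}^{-1}-2\K_1$. This gives Eq.~\ref{boundary}, a growth rate being obtained as above.

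For $\beta_z=0$, any stationary state has $N=\langle\cos\theta\rangle=hA(r)/r$, with $h=2\K_1N$ and $r^2=h^2+\beta^2$. If $N\neq0$,
\[
2J\,\overline{N^2}\ge\overline{Nh}=\overline{N^2\,r/A(r)}>\overline{N^2}\,\beta/A(\beta).
\]
Patterns therefore exist only where Eq.~\ref{boundary} holds.

For $\beta=0$ and $\tilde\Omega\ne0$, the uniform state is a free Brownian rotor in the precessing frame. The autocorrelation of $e^{i\theta}$ is now
\[
G(\tau)=\exp[-(g\tau-1+e^{-g\tau})/g^2].
\]
Let $\chi(s)=1-s\hat G(s)$. A mode of $\K_1$ with eigenvalue $J'$ grows at a rate $s$ given by
\begin{equation}
\chi(s-i\tilde\Omega)+\chi(s+i\tilde\Omega)=2/J'.
\label{dispersion}
\end{equation}
The function $\chi$ is the Laplace transform of the probability density $-dG/d\tau$. For $\mathrm{Re}\,s\ge0$ we thus have $|\chi|<1$, except for $\chi(0)=1$. Moreover $\chi'(0)<0$, and $\chi=s^{-2}+O(|s|^{-3})$ at large $|s|$.

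We also need that $\chi$ is never real and negative there. Let $\mathcal L$ be the generator of the free rotor and $Y=(s-\mathcal L)^{-1}e^{i\theta}$. With norms taken in the Gibbs measure,
\[
\mathrm{Re}\,\hat G=\mathrm{Re}\,s\,\|Y\|^2+g\|\partial_pY\|^2>\mathrm{Re}\,s\,|\hat G|^2 .
\]
If $\chi$ is real at $s\ne0$, inserting $\hat G=(1-\chi)/s$ forces $0<\chi<1$.

At large $\tilde\Omega$, one of the two terms of Eq.~\ref{dispersion} is small. The modes with $J'<0$ are therefore stable, and so are all modes if $J<2$. For $J$ near 2, an unstable root must lie near $s=\pm i\tilde\Omega$, where it is unique because $\chi'(0)\neq0$. Writing $s=i\tilde\Omega+s'$, we find
\[
\chi'(0)\,s'=\frac2J-1+\frac1{4\tilde\Omega^2}+O(\tilde\Omega^{-3},s'^2).
\]
Setting $\mathrm{Re}\,s'=0$ gives Eq.~\ref{gap}.

\end{document}
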